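\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}[1]{\mathbf{A}^{#1,\mathrm{an}}_{k}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Fibres of base change and germs of Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the preimage of an arbitrary point of a Berkovich space over an algebraically closed field after extension of scalars to a maximally complete field, in any dimension and any characteristic. We prove that its reduction is a limit of affine spaces and that each of its rational points lies on a canonical open polydisc, whose size is given by M.~Temkin's K\"ahler seminorm. When this seminorm is a norm, we deduce that the germ of the space at the point is determined by any non-trivial truncation of the valuation ring of the point.
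\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed complete non-Archimedean field. A point of type~4 of the line over $k$ is given by a chain of discs with no common $k$-point. It is best understood over a maximally complete extension of $k$, where its preimage is a closed disc. The reduction of this disc is an affine line and its radius is the basic invariant of the point.

In higher dimension, J.~Poineau~\cite{Po} showed that a point over a maximally complete field is described in each degree by finitely many polynomial inequalities. This accounts geometrically for the definability of its type (see \cite{HHM,HL}). He also observed that points of type~4 reappear in the fibres of projections, and he did not expect a list of the points to exist. One may still ask which features of the one-dimensional picture survive.

We show that both the affine line and the radius do. Let $x$ be any point of a $k$-analytic space. In the first section, we prove that the reduction of the preimage of $x$ over a maximal immediate extension of $k$ is a limit of affine spaces over the graded residue field of $x$ (theorem~\ref{thm:red}). The reason is that a pro-unipotent group, which depends only on $k$, acts on the reduction. In the second section, we prove that every rational point of the preimage is the centre of an open polydisc through which all the other ones factor (theorem~\ref{thm:disc}). This identifies the dual of the K\"ahler seminorm of~\cite{Te} with a Kobayashi--Royden metric. In the last section, we consider the points where the polydisc has full dimension. We prove that their germs are classified by the rings $\Hs(x)^\circ/\pi$, for an arbitrary $\pi\in k$ with $0<|\pi|<1$ (theorem~\ref{thm:germ}).

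In dimension~1, the polydisc is B.~Dwork's generic disc, and its relation with the K\"ahler seminorm is in~\cite{Te}. Formulas for that seminorm in terms of key polynomials may be found in~\cite{Ma}. We rely on two deep results: the universality of points over algebraically closed fields~\cite{PoA} and the flatness of the cotangent complex of valuation rings~\cite{GR}. The construction of the group follows the Tannakian pattern, and the last theorem is in the spirit of the theory of close local fields of M.~Krasner and P.~Deligne~\cite{De}.

Let us say what is not achieved here. A full analogue of V.~Berkovich's classification would provide a basis of polydisc neighbourhoods for every point $x$ of a smooth space such that $\Hs(x)/k$ is immediate. This is a case of the local uniformization problem. In positive residue characteristic, we do not solve it. On the other hand, our proofs use no form of resolution of singularities.

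\section{Reduction of the fibres}

Throughout, $k$ is algebraically closed and complete for a non-trivial non-Archimedean absolute value. All norms are ultrametric. For a normed group $V$, we set
\[\gr V=\bigoplus_{r>0}\{\|v\|\le r\}/\{\|v\|<r\}.\]
This is functorial for maps that do not increase norms. The ring $\kappa=\gr k$ is a graded field: its non-zero homogeneous elements are invertible. We fix a maximal immediate extension $K$ of $k$. It is spherically complete and $\gr K=\kappa$.

Tensor products are endowed with the tensor norm. We will use the following standard facts (see~\cite{BGR}, chapter~2). A finite-dimensional normed space over a complete field has, for every $t\in(0,1)$, a $t$-orthogonal basis containing a given non-zero vector. Tensor products preserve isometric embeddings and quotient norms. Over $K$, finite-dimensional normed spaces have orthogonal bases and their subspaces have orthogonal complements. In particular, for any two normed $K$-spaces $A$ and $B$, we have
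\begin{equation}\label{eq:tensor}
\gr(A\otimes_K B)=\gr A\otimes_\kappa\gr B.
\end{equation}
Finally, by~\cite{PoA}, corollaire~3.14, the norm on the tensor product over $k$ of two valued extensions of $k$ is multiplicative.

For a normed $k$-space $V$, we set $\omega(V)=\gr(V\otimes_kK)$. It contains $\gr V$. Let
\[H=\omega(K)=\gr(K\otimes_kK).\]
Since $\gr K=\kappa$, the two maps $\gr K\to H$ coincide. Writing $V\otimes_k K\otimes_k K=(V\otimes_k K)\otimes_K(K\otimes_k K)$ and using~\eqref{eq:tensor}, we see that $v\otimes a\mapsto v\otimes1\otimes a$ induces a map
\[\rho_V:\omega(V)\to\omega(V)\otimes_\kappa H.\]
The ring $H$ is a commutative graded Hopf algebra over $\kappa$. Its comultiplication is $\rho_K$, its counit is induced by the product of $K$ and its antipode by the exchange of the factors. Moreover, $\rho_V$ makes $\omega(V)$ a comodule. Each axiom is obtained by applying $\gr$ to an identity between maps of tensor products. For instance, both sides of the coassociativity relation come from $v\otimes a\mapsto v\otimes 1\otimes1\otimes a$. If $V$ is a normed algebra, then $\rho_V$ is a morphism of algebras.

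\begin{lemma}\label{lem:inv}
Let $V$ be a normed $k$-space.
\begin{enumerate}[\it i)]
\item The invariants of the comodule $\omega(V)$ are the elements of $\gr V$.
\item If $V$ is finite-dimensional, then $\omega(V)$ is a successive extension of trivial comodules.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements of $\gr V$ are clearly invariant. Conversely, let $u=\sum_i v_i\otimes a_i$ be a non-zero element whose class is invariant. This means that
\[w=\sum_i v_i\otimes a_i\otimes1-\sum_i v_i\otimes1\otimes a_i\]
satisfies $\|w\|<t\|u\|$ for some $t<1$. Let $W\subset K$ be the $k$-space spanned by $1$ and the $a_i$'s. There is a linear form $\lambda:W\to k$ of norm at most $1/t$ such that $\lambda(1)=1$. Applying it to the third factor of $w$, we get
\[\Big\|u-\sum_i\lambda(a_i)v_i\otimes1\Big\|<\|u\|,\]
which proves~\textit{i)}.

Let $V$ be finite-dimensional and let $V'$ be a subspace. Since $V'\otimes_k K$ has an orthogonal complement in $V\otimes_k K$, the sequence
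\[0\to\omega(V')\to\omega(V)\to\omega(V/V')\to0\]
is exact. This reduces~\textit{ii)} to the case of a line, for which $\omega(V)=\gr V$.
\end{proof}

In order to use algebraic groups, we pass to the ordinary residue field $k_0$ of $k$. Since $k_0^\times$ is divisible, there is a morphism of $k_0$-algebras $\kappa\to k_0$. The functor $M\mapsto M_0=M\otimes_\kappa k_0$ is a tensor equivalence between graded $\kappa$-modules and $k_0$-vector spaces graded by $\Lambda=\R_{>0}/|k^\times|$. The group $\Lambda$ is torsion-free, because $|k^\times|$ is divisible.

The norm on $K\otimes_kK$ being multiplicative, $H_0$ has no homogeneous zero divisors. Since $\Lambda$ can be totally ordered, $H_0$ is a domain. It is the filtered union of its finitely generated graded Hopf subalgebras. Each of them is therefore the ring $\Os(G)$ of a smooth connected affine group $G$ over $k_0$. By lemma~\ref{lem:inv}~\textit{ii)}, applied to the finite-dimensional subspaces of $K$, the regular representation of $G$ is a union of unipotent representations. Hence $G$ is unipotent.

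The next lemma is a graded form of M.~Rosenlicht's theorem on homogeneous spaces of split unipotent groups. The degree argument in its proof is classical in the theory of exponential maps (see~\cite{CM}).

\begin{lemma}\label{lem:poly}
Let $G$ be a smooth connected unipotent group over $k_0$ whose Hopf algebra is $\Lambda$-graded. Let $A$ be a $\Lambda$-graded $k_0$-algebra with an action of $G$ whose coaction is graded. If $A^G$ is a graded field, then $A$ is a polynomial ring over $A^G$ in finitely many homogeneous variables.
\end{lemma}
\begin{proof}
We argue by induction on $\dim G$, the case of the trivial group being clear. The grading defines an action of a torus $S$ on $G$. The connected solvable group $G\rtimes S$ has a normal subgroup $Z\subset G$ isomorphic to $\mathbf{G}_a$ (\cite{Bo}, theorem~10.6). It is central in $G$ and its coordinate $u$ is homogeneous. By induction, $B=A^Z$ is a polynomial ring over $A^G$. Assuming that $B\ne A$, we will prove that $A=B[t]$ for a homogeneous variable $t$.

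Write $f\mapsto\sum_iD_i(f)u^i$ for the coaction of $Z$, and call height of $f$ the degree of this polynomial. We have $D_iD_j=\binom{i+j}{i}D_{i+j}$. Hence, if $f$ has height $d$, then $D_d(f)$ belongs to $B$, and $D_{d-j}(f)$ has height $j$ whenever $\binom dj\ne0$ in $k_0$.

Let $e$ be the smallest positive height. We claim that it divides every positive height $d$. In characteristic~$0$, we have $e=1$. In characteristic $p$, let $q$ be the largest power of $p$ dividing $d$. Then $\binom dq\neq0$, so $q$ is a height and $e\le q$. The case $d=e$ shows that $e$ is a power of $p$, and the claim follows.

The elements $D_e(f)$, for $f$ of height at most $e$, form a non-zero graded ideal of $B$. It is stable under $G$, because $Z$ is central. Since $G$ is unipotent, this ideal contains a non-zero homogeneous invariant, hence it contains $1$. We obtain a homogeneous element $t$ of height $e$ with $D_e(t)=1$.

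For $b\in B\setminus\{0\}$, the element $bt^j$ has height $je$, so the powers of $t$ are linearly independent over $B$. If $f$ has height $d>0$, then $f-D_d(f)\,t^{d/e}$ has smaller height. Hence $A=B[t]$.
\end{proof}

Let $X$ be a $k$-analytic space of dimension $n$ and let $x\in X$. The preimage of $x$ in $X_K$ is the spectrum of $\Hs(x)\hat\otimes_kK$. The norm of this algebra defines a point $\sigma_K(x)$ of $X_K$, the canonical lift of $x$. We denote by $d(x)$ the transcendence degree of $\gr\Hs(x)$ over $\kappa$. It is the sum of the residual transcendence degree and of the rational rank of $|\Hs(x)^\times|/|k^\times|$. Abhyankar's inequality reads $d(x)\le n$.

\begin{theorem}\label{thm:red}
The ring $\gr(\Hs(x)\hat\otimes_kK)$ is a filtered union of polynomial rings over $\gr\Hs(x)$ in at most $n-d(x)$ homogeneous variables. If $k_0$ has characteristic~$0$, it is itself such a polynomial ring.
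\end{theorem}
\begin{proof}
Completion does not change graded reductions, so the ring in question is $\omega(\Hs(x))$. Set $R=\omega(\Hs(x))_0$. For each finitely generated graded Hopf subalgebra $\Os(G)$ of $H_0$, let $R_G$ be the preimage of $R\otimes\Os(G)$ under the coaction. It is a graded subalgebra of $R$ on which $G$ acts, and $R$ is the filtered union of the $R_G$'s. By lemma~\ref{lem:inv}, the ring of invariants of $R_G$ is the graded field $(\gr\Hs(x))_0$. By lemma~\ref{lem:poly}, $R_G$ is a polynomial ring over it.

The graded fraction field of $\omega(\Hs(x))$ is $\gr\Hs(\sigma_K(x))$. Abhyankar's inequality for $\sigma_K(x)$ thus bounds the number of variables by $n-d(x)$.

Assume that $k_0$ has characteristic~$0$ and choose $G$ for which the number of variables is maximal. If $\Os(G)\subset\Os(G')$, then the domain $R_{G'}$ is algebraic over $R_G$. Moreover, $R_G$ is its ring of invariants under the kernel $N$ of $G'\to G$. Hence the orbits of $N$ on $R_{G'}$ are finite. In characteristic~$0$, the unipotent group $N$ is smooth and connected, so it acts trivially and $R_{G'}=R_G$.
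\end{proof}

\begin{corollary}
The graded field $\gr\Hs(\sigma_K(x))$ is a filtered union of purely transcendental extensions of $\gr\Hs(x)$. It is equal to $\gr\Hs(x)$ if, and only if, every finite-dimensional $k$-subspace of $\Hs(x)$ has an orthogonal basis. Otherwise, $d(\sigma_K(x))>d(x)$.
\end{corollary}
\begin{proof}
The first statement follows from the theorem. Let $V\subset\Hs(x)$ be finite-dimensional. The module $\omega(V)$ has rank $\dim V$, and $\gr V$ has the same rank exactly when $V$ has an orthogonal basis. By lemma~\ref{lem:inv}, this holds for all $V$ exactly when the coaction on $\omega(\Hs(x))$ is trivial, that is to say when no variable occurs in the theorem.
\end{proof}

\begin{remark}
Nothing new happens over a valued extension $L$ of $K$. By~\eqref{eq:tensor}, the reduction is simply tensored with $\gr L$.
\end{remark}

\begin{remark}\label{rem:perf}
The union cannot be avoided in general, even in the plane. The following example is a variant of well-known constructions (compare~\cite{KT}). Assume that $k$ has characteristic $p$. Let $t$ be the coordinate at a point of type~4 of the unit disc and let $\ell$ be the completion of $k(t^{1/p^\infty})$. Choose $\pi\in k$ with $0<|\pi|<1$ and set $u=\sum_{i\ge1}\pi^it^{1/p^i}$.

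We claim that the closure $\ell'$ of $k(t,u)$ is $\ell$. Assume that it contains $t^{1/p^{j-1}}$ and let $N\ge j$. The first $N-1$ terms of the series $u^{p^{N-j}}$ belong to $\ell'$. Removing them and dividing by $\pi^{Np^{N-j}}$, we get an element of $\ell'$ at distance at most $|\pi|^{p^{N-j}}$ from $t^{1/p^j}$. Hence $t^{1/p^j}\in\ell'$.

It follows that $\ell=\Hs(x)$ for a point $x$ of $\E{2}$. The ring $\omega(\ell)$ is perfect. It differs from $\kappa$, since $\ell/k$ is immediate and non-trivial. So it is not a polynomial ring.
\end{remark}

\section{Generic polydiscs}

From now on, $X$ is smooth of pure dimension $n$ in the sense of~\cite{Be}, hence without boundary. We fix $x\in X$ and set $\ell=\Hs(x)$. Let $L$ be a maximally complete extension of $k$ with $|L^\times|=\R_{>0}$. Let $F$ be the preimage of $x$ in $X_L$ and let $a$ be an $L$-rational point of $F$. It corresponds to an embedding $\ell\subset L$, so such a point exists for a suitable $L$. We denote by $\D^s$ the open unit polydisc of dimension $s$ over $L$.

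For a tangent vector $\xi$ of $X_L$ at $a$, let $\|\xi\|\in[0,+\infty]$ be the infimum of the real numbers $C$ such that
\[\forall f\in\Os_{X,x},\quad|\xi(f)|\le C\,|f(x)|.\]
The vectors of finite norm form an $L$-vector space $\Theta$. Since $\Os_{X,x}$ has dense image in $\ell$, it is the space of bounded $k$-derivations $\ell\to L$. Since $|k^\times|$ is dense, its closed unit ball is the module of $k^\circ$-derivations $\ell^\circ\to L^\circ$.

Set $\Omega=\Omega_{\ell^\circ/k^\circ}$. As $k$ is algebraically closed, O.~Gabber and L.~Ramero's results (\cite{GR}, theorems~6.5.8 and~6.5.20) show that the cotangent complex of $\ell^\circ/k^\circ$ is concentrated in degree~$0$ and that $\Omega$ is torsion-free, hence flat. The obstruction to lifting a morphism of $k^\circ$-algebras with source $\ell^\circ$ along a square-zero extension with kernel $N$ therefore lies in $\Ext^1_{\ell^\circ}(\Omega,N)$.

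The gauge $\eta\mapsto\inf\{|c|,\ \eta\in c\,\Omega\}$ on $\Omega\otimes_{\ell^\circ}\ell$ is the K\"ahler seminorm of~\cite{Te}. The norm on $\Theta$ is dual to it.

\begin{lemma}\label{lem:ext}
\begin{enumerate}[\it i)]
\item The quotient of $\Omega\otimes_{\ell^\circ}\ell$ by the kernel of the seminorm has dimension $\dim_L\Theta$.
\item We have $\Ext^1_{\ell^\circ}(\Omega,L^\circ)=0$.
\item If an $\ell^\circ$-module $N$ is killed by a non-zero element of $k^\circ$, then $\Ext^1_{\ell^\circ}(\Omega,N)$ is killed by the maximal ideal $k^{\circ\circ}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By A.~Ingleton's Hahn--Banach theorem~\cite{In}, bounded linear maps with values in $L$ extend from subspaces with the same norm. If $W$ is a finite-dimensional subspace of the quotient, the restriction map $\Theta\to\mathrm{Hom}_\ell(W,L)$ is thus surjective. This bounds $\dim W$. We may then take for $W$ the whole quotient, and~\textit{i)} follows.

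By flatness, $\Ext^1_{\ell^\circ}(\Omega,L^\circ)=\Ext^1_{L^\circ}(\Omega\otimes L^\circ,L^\circ)$. Consider an extension
\[0\to L^\circ\to M\to\Omega\otimes L^\circ\to0.\]
The last term is torsion-free. Hence $M$ embeds in $M\otimes L$ and its gauge induces the absolute value on $L$. A retraction $M\otimes L\to L$ of norm~$1$ sends $M$ to $L^\circ$, which proves~\textit{ii)}.

Let $V$ be the kernel of the seminorm. It is an $\ell$-vector space contained in $\Omega$. The groups $\Ext^i(V,N)$ vanish, since some element of $k^\circ$ acts on them both invertibly and by zero. We may thus replace $\Omega$ by $\Omega/V$. By~\textit{i)}, this module lies between the open and closed unit balls of a finite-dimensional normed space. Let $c\in k^{\circ\circ}$ and choose $t<1$ with $|c|<t^2$. A $t$-orthogonal basis with norms in $(t,1)$ spans a free submodule of $\Omega/V$ that contains $c\,(\Omega/V)$. Multiplication by $c$ factors through it, whence~\textit{iii)}.
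\end{proof}

We denote by $m(x)\le n$ the dimension that appears in~\textit{i)}. It depends only on the valued extension $\ell/k$.

\begin{lemma}\label{lem:maps}
The $L$-morphisms $\beta:\D^s\to X_L$ with image in $F$ correspond bijectively to the morphisms of $k^\circ$-algebras $\beta^*:\ell^\circ\to L^\circ[\![S_1,\dots,S_s]\!]$.
\end{lemma}
\begin{proof}
Given $\beta$ and $f\in\Os_{X,x}$, the function $\beta^*f$ is defined on $\D^s$ and has constant absolute value $|f(x)|$. Hence $\beta^*$ induces an isometry from $\ell$ to the Banach algebra of bounded functions on $\D^s$, whose unit ball is $L^\circ[\![S]\!]$.

Conversely, a morphism $\ell^\circ\to L^\circ[\![S]\!]$ extends $k$-linearly to $\ell$. Let $f\in\ell^\times$ and $z\in\D^s$. The density of $|k^\times|$ gives $|\beta^*f(z)|\le|f|$. Applying this to $1/f$, we get equality. By composition with $\Os(U)\to\ell$, for an affinoid neighbourhood $U$ of $x$, we obtain a morphism $\D^s\to U_L$ with image in $F$. The two constructions are mutually inverse.
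\end{proof}

\begin{theorem}\label{thm:disc}
Set $m=m(x)$ and let $\xi_1,\dots,\xi_m$ be an orthonormal basis of $\Theta$. There exists a morphism $\gamma:\D^m\to X_L$ with image in $F$ that has the following properties.
\begin{enumerate}[\it i)]
\item It sends $0$ to $a$ and the standard tangent vectors at $0$ to $\xi_1,\dots,\xi_m$.
\item For every morphism $\beta:\D^s\to X_L$ with image in $F$ and $\beta(0)=a$, there is a unique morphism $\psi:\D^s\to\D^m$ such that $\psi(0)=0$ and $\beta=\gamma\circ\psi$.
\item It is injective, and its restriction to each open polydisc of radius $r<1$ is a locally closed immersion. If $m=n$, it is an open immersion.
\end{enumerate}
\end{theorem}
\begin{proof}
The formula $f\mapsto f+\sum_i\xi_i(f)T_i$ defines a morphism $\ell^\circ\to L^\circ[T]/(T)^2$. The modules $(T)^j/(T)^{j+1}$ are free of finite rank over $L^\circ$. By lemma~\ref{lem:ext}~\textit{ii)}, our morphism lifts step by step to $\gamma^*:\ell^\circ\to L^\circ[\![T]\!]$. Lemma~\ref{lem:maps} provides $\gamma$, and~\textit{i)} holds.

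Let us prove~\textit{ii)}. We look for $\psi_1,\dots,\psi_m$ in the ideal $(S)$ of $L^\circ[\![S]\!]$. Let $j\ge1$ and assume that their terms of degree less than $j$ have been chosen so that $\beta^*\equiv\psi^*\gamma^*$ modulo $(S)^j$. The difference $\beta^*-\psi^*\gamma^*$ induces a $k^\circ$-derivation $\ell^\circ\to(S)^j/(S)^{j+1}$. Since the basis is orthonormal, this derivation may be written uniquely as $\sum_ib_i\xi_i$, where the $b_i$'s are forms of degree $j$ with coefficients in $L^\circ$. The congruence holds modulo $(S)^{j+1}$ if, and only if, the term of degree $j$ of $\psi_i$ is $b_i$ for every $i$. This gives both existence and uniqueness.

Let us prove~\textit{iii)}. Let $M\subset(L^\circ)^m$ be the $L^\circ$-module generated by the vectors $(\xi_1(f),\dots,\xi_m(f))$, for $f\in\Os_{X,x}$ with $|f(x)|\le1$. By orthonormality, the supremum on $M$ of a linear form with coefficients $b_1,\dots,b_m$ is $\max_i|b_i|$. By duality, $M$ contains the open unit ball of $L^m$.

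Fix $r<1$. Finitely many of our vectors generate a module that contains $c\,(L^\circ)^m$, with $|c|^m>r$. Looking at maximal minors, we find $f_1,\dots,f_m\in\Os_{X,x}$ such that $|f_j(x)|\le1$ and such that the matrix $J=(\xi_i(f_j))_{j,i}$ satisfies $|\det J|>r$. The map $h=J^{-1}(f-f(a))$ is defined on a neighbourhood of $F$, and
\[h\circ\gamma(T)=T+\text{terms of degree at least }2.\]
The coefficients of this series are bounded by $|\det J|^{-1}<1/r$. Hence $h\circ\gamma$ induces an automorphism of the open polydisc of radius $r$. Up to this automorphism, $\gamma$ is a section of $h$ over that polydisc, and so it is a locally closed immersion there. When $m=n$, it is an open immersion there, since both spaces are smooth of dimension $n$. We conclude by letting $r$ tend to $1$.
\end{proof}

\begin{corollary}
For every tangent vector $\xi$ of $X_L$ at $a$, we have
\[\|\xi\|=\inf\big\{|c|^{-1}\ \big|\ c\in L^\times,\ \exists\beta:\D^1\to X_L,\ \beta(\D^1)\subset F,\ \beta(0)=a,\ \beta'(0)=c\,\xi\big\}.\]
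In other words, the dual of the K\"ahler seminorm is the Kobayashi--Royden metric of $F$. Moreover, $F$ is a neighbourhood of $a$ if, and only if, $m(x)=n$.
\end{corollary}
\begin{proof}
By~\textit{i)} and~\textit{ii)}, the vectors $\beta'(0)$ are exactly the elements of the closed unit ball of $\Theta$. If $F$ is a neighbourhood of $a$, it follows that every tangent vector has finite norm. The converse follows from~\textit{iii)}.
\end{proof}

\begin{remark}
The two theorems describe different parts of the fibre. For the point of remark~\ref{rem:perf}, the reduction has positive dimension, whereas $m(x)=0$ because $\ell$ is perfect. Every morphism $\D^1\to X_L$ with image in this fibre is constant.
\end{remark}

\section{Germs}

We now use the generic polydisc to recover a neighbourhood of a point from its completed residue field.

\begin{definition}
A point $x$ of a smooth space of pure dimension $n$ is said to be \textbf{thick} if $m(x)=n$.
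\end{definition}

Equivalently, the K\"ahler seminorm on the cotangent space at $x$ is a norm. On the line, the thick points are those of type 2, 3 or~4.

The following lemma holds for all points. Its proof is a lifting argument of a kind that is usual in almost ring theory (see~\cite{GR}).

\begin{lemma}\label{lem:close}
Let $\ell'$ be a complete valued extension of $k$ and let $\pi\in k$ with $0<|\pi|<1$. If the $k^\circ$-algebras $\ell^\circ/\pi$ and $\ell'^\circ/\pi$ are isomorphic, then $\ell$ and $\ell'$ are isometrically isomorphic over $k$.
\end{lemma}
\begin{proof}
Choose compatible rational powers of $\pi$ and set $I_s=\pi^s\ell'^\circ$. Let $s>0$ be rational and let $\varphi_s:\ell^\circ\to\ell'^\circ/I_s$ be a morphism of $k^\circ$-algebras. Set $b=3s/4$.

The obstruction to lifting $\varphi_s$ modulo $I_{2s}$ lies in $\Ext^1(\Omega,I_s/I_{2s})$. Its image in $\Ext^1(\Omega,I_b/I_{2b})$ is the obstruction to lifting $\varphi_s\bmod I_b$ modulo $I_{2b}$. The natural map $I_s/I_{2s}\to I_b/I_{2b}$ is $\pi^{s-b}$ times the map induced by multiplication by $\pi^{b-s}$. By lemma~\ref{lem:ext}~\textit{iii)}, the second obstruction vanishes. Hence there is a morphism $\varphi_{3s/2}:\ell^\circ\to\ell'^\circ/I_{3s/2}$ that agrees with $\varphi_s$ modulo $I_{3s/4}$.

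Let us start from the given isomorphism, with $s=1$, and iterate. In the limit, we get a morphism $\varphi:\ell^\circ\to\ell'^\circ$ which is surjective modulo $I_{3/4}$. By completeness, it is surjective. As in lemma~\ref{lem:maps}, it extends to an isometry $\ell\to\ell'$.
\end{proof}

\begin{theorem}\label{thm:germ}
Let $X$ and $Y$ be smooth $k$-analytic spaces of pure dimension $n$. Let $x$ be a thick point of $X$ and let $y\in Y$. Let $\pi\in k$ with $0<|\pi|<1$. The following statements are equivalent.
\begin{enumerate}[\it i)]
\item The germs $(X,x)$ and $(Y,y)$ are isomorphic.
\item The valued extensions $\Hs(x)$ and $\Hs(y)$ of $k$ are isomorphic.
\item The $k^\circ$-algebras $\Hs(x)^\circ/\pi$ and $\Hs(y)^\circ/\pi$ are isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
It is clear that \textit{i)} implies \textit{iii)}, and lemma~\ref{lem:close} shows that \textit{iii)} implies~\textit{ii)}. Assume \textit{ii)} and identify $\Hs(y)$ with $\ell=\Hs(x)$. The point $y$ is then thick too.

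After shrinking $X$, we may choose an \'etale morphism $t=(t_1,\dots,t_n):X\to\E{n}$. Over $\ell$, it is a local isomorphism at the tautological $\ell$-point above $x$. Its inverse is defined on a closed polydisc of some radius $r>0$. By theorem~\ref{thm:disc}~\textit{iii)}, the image of this polydisc lies over $x$ when $r$ is small enough, since this may be checked after extending scalars to $L$. As in lemma~\ref{lem:maps}, we get an isometric morphism of $k$-algebras
\[\tau:\ell\to\ell\{r^{-1}S_1,\dots,r^{-1}S_n\},\qquad\tau(f)(0)=f,\quad\tau(t_j(x))=t_j(x)+S_j.\]

Let $\delta\in\ell^n$ with $|\delta|=\max_j|\delta_j|<r$. Evaluation at $\delta$ gives a $k$-endomorphism $\tau_\delta$ of the field $\ell$ such that
\[\forall f\in\ell,\quad|\tau_\delta(f)-f|\le\frac{|\delta|}{r}\,|f|.\]
Hence $\tau_\delta$ is isometric. Since $\ell$ is complete, it is also bijective.

The ring $\Os_{Y,y}$ has dense image in $\ell$. We may therefore choose $g_1,\dots,g_n\in\Os_{Y,y}$ such that $\delta=(g_j(y)-t_j(x))_j$ satisfies $|\delta|<r$. Then $\tau_\delta$ is an isomorphism $\Hs(x)\to\Hs(y)$ that sends $t_j(x)$ to $g_j(y)$ for every $j$. It follows that $t$ and $g=(g_1,\dots,g_n)$ send $x$ and $y$ to the same point $z$ of $\E{n}$, and that $\Hs(x)$ and $\Hs(y)$ are isomorphic over $\Hs(z)$.

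Since $t$ is \'etale, a bounded derivation $\Hs(x)\to L$ that kills the $t_j(x)$'s is zero, whatever the embedding of $\Hs(x)$ in $L$. The same thus holds for $\Hs(y)$ and the $g_j(y)$'s. As $y$ is thick, all tangent vectors above it are bounded derivations. Hence the Jacobian of $g$ is invertible at $y$, and $g$ is \'etale at $y$.

By~\cite{Be}, theorem~3.4.1, taking completed residue fields gives an anti-equivalence between \'etale germs over $(\E{n},z)$ and finite separable extensions of $\Hs(z)$. We conclude that $(X,x)$ and $(Y,y)$ are isomorphic.
\end{proof}

\begin{corollary}
Let $x$ be a thick point of a smooth $k$-analytic space $X$ of pure dimension $n$. Then $x$ has a neighbourhood isomorphic to an open subset of $\E{n}$ if, and only if, $\Hs(x)$ contains a dense subfield generated over $k$ by $n$ elements. This property depends only on the $k^\circ$-algebra $\Hs(x)^\circ/\pi$.
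\end{corollary}
\begin{proof}
The condition on $\Hs(x)$ means that it is isomorphic to $\Hs(y)$ for some point $y$ of $\E{n}$. We then apply the theorem.
\end{proof}

\begin{remark}
The absolute value of $\pi$ may be arbitrarily close to $1$. The residue field alone does not suffice. All points of type~4 of the line have graded residue field $\kappa$, but the class of the radius in $\Lambda$ can be read off $\omega(\Hs(x))$, hence is an invariant of the germ.
\end{remark}

\end{document}
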